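\documentclass[a4paper,11pt,twoside,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Bem}[Theorem]{Remark}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\dv}{\,dV}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\title[Unique continuation for higher order energies]{Sharp unique continuation for Eells--Sampson and other higher order energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove strong unique continuation for the critical points of the Eells--Sampson energies $\frac12\int|(d+d^\ast)^k\varphi|^2$ for every $k$; this was known for $k\le4$. Two distinct critical points on a connected $m$-manifold agree only on a set of locally finite $(m-1)$-dimensional measure, and their $(2k-1)$-jets agree only on a set of locally finite $(m-2)$-dimensional measure. Both bounds are optimal. They hold also for $k$-harmonic maps and for every natural elliptic energy of weight at most $2k$. We also extend Sampson's theorem on totally geodesic submanifolds to all orders and all targets. Finally, unique continuation survives the addition of an arbitrary Lagrangian of order $\ell<k$ if and only if $4\ell\le 3k$.
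\end{abstract}
\maketitle

\section{Introduction and results}

Let $(M^m,g)$ and $(N^n,h)$ be Riemannian manifolds. A map $\varphi\colon M\to N$ is \emph{harmonic} when it is a critical point of $E_1(\varphi)=\frac12\int_M|d\varphi|^2\dv$, that is, when its \emph{tension field} $\tau(\varphi)=\tr_g\nabla d\varphi$ is zero. It is \emph{biharmonic} when it is a critical point of $E_2(\varphi)=\frac12\int_M|\tau(\varphi)|^2\dv$.

Two families of functionals continue this sequence. With $\bar\Delta$ the rough Laplacian of $\varphi^{-1}TN$, the first is
\begin{equation}\label{Ek}
E_{2s}(\varphi)=\frac12\int_M|\bar\Delta^{s-1}\tau(\varphi)|^2\dv,\qquad
E_{2s+1}(\varphi)=\frac12\int_M|\nabla\bar\Delta^{s-1}\tau(\varphi)|^2\dv,\qquad s\ge1 .
\end{equation}
The critical points of $E_k$ are the \emph{$k$-harmonic maps}; see \cite{Maeta} for their equations. The second family goes back to Eells and Sampson \cite{ES} (see also \cite[Problem (8.7)]{EL}):
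\begin{equation}\label{ESk}
E_k^{ES}(\varphi)=\frac12\int_M|(d+d^\ast)^k\varphi|^2\dv .
\end{equation}
Its critical points are the \emph{ES-$k$-harmonic maps}. The families coincide for $k\le3$. The Euler--Lagrange equation of $E_4^{ES}$ was found in \cite{BMOR1}, and for larger $k$ no explicit form seems to be available (compare \cite{MRS}).

Unique continuation for these maps has been studied through three statements.
\begin{enumerate}
\item[(i)] A critical point that is harmonic on an open set is harmonic.
\item[(ii)] Two critical points that agree on an open set are equal.
\item[(iii)] A critical point that sends an open set into a closed totally geodesic submanifold sends all of $M$ into it.
\end{enumerate}
Sampson \cite{Sampson} proved (ii) and (iii) for harmonic maps, and the biharmonic case of all three is in \cite{BO}. The work closest to ours is that of Branding, Montaldo, Oniciuc and Ratto \cite{BMOR2}. For $k$-harmonic maps they prove (i) and (ii), observe that contact of infinite order at one point is enough there, and prove (iii) for the equator of a round sphere. They also prove (i) and (ii) for ES-$4$-harmonic maps. Their proofs apply Aronszajn's theorem \cite{Aro} to a second order system extracted from the explicit equation, and the case of $E_k^{ES}$ with $k\ge5$ is left open.

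We prove all three statements for both families, for all $k$ and all targets, and we replace open sets by much smaller ones. Call a closed set $S\subset M$ \emph{$c$-thin} if it is covered by countably many smooth submanifolds of codimension $c$ and its Hausdorff measure $\cH^{m-c}$ is locally finite.

\begin{Theorem}\label{thm-harmonic}
Let $k\ge2$, and let $\varphi\colon M\to N$ be $k$-harmonic or ES-$k$-harmonic, but not harmonic. Then $\tau(\varphi)$ vanishes to infinite order at no point. Its zero set is $1$-thin, and the zero set of its $(2k-3)$-jet is $2$-thin.
\end{Theorem}

Our main result concerns two maps $\varphi,\tilde\varphi\colon M\to N$. For $0\le j\le\infty$, let $Z_j$ be the set of points at which their $j$-jets agree.

\begin{Theorem}\label{thm-main}
Let $k\ge1$, and let $\varphi\ne\tilde\varphi$ be both $k$-harmonic or both ES-$k$-harmonic. Then
\[
Z_\infty=\emptyset,\qquad Z_0\ \text{is $1$-thin},\qquad Z_{2k-1}\ \text{is $2$-thin}.
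\]
\end{Theorem}

This determines the largest possible dimension of every $Z_j$: it is $m-1$ for $j\le2k-2$, and $m-2$ for $2k-1\le j<\infty$. Indeed, take maps $\R^m\to\R$ and $\tilde\varphi=0$. For $\varphi=(x^1)^{2k-1}$ the set $Z_{2k-2}$ is a hyperplane. For $\varphi=\operatorname{Re}(x^1+ix^2)^{j+1}$, $j\ge1$, the set $Z_j$ is a plane of codimension two.

\begin{Theorem}\label{thm-geodesic}
Let $k\ge1$, let $\varphi\colon M\to N$ be $k$-harmonic or ES-$k$-harmonic, and let $\Sigma\subset N$ be a closed, embedded, totally geodesic submanifold. If $\varphi(M)\not\subset\Sigma$, then $\varphi^{-1}(\Sigma)$ is $1$-thin, and $\operatorname{dist}(\varphi,\Sigma)$ vanishes to infinite order at no point.
\end{Theorem}

We never compute an Euler--Lagrange equation. A count of indices shows instead that its linearization involves only the operators $\partial^\mu\Delta^b$ with $|\mu|+b\le k$. This count applies far beyond \eqref{Ek} and \eqref{ESk}.

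In Section \ref{sec-general} we use it to test Kazdan's expectation \cite{Kazdan} that unique continuation holds for geometric problems. Theorem \ref{thm-general} extends Theorem \ref{thm-main} to every elliptic energy of order $k$ that is built by tensor contractions with at most $2k$ derivatives in each term. One may also add an arbitrary smooth function of the $\ell$-jet of $\varphi$, provided $4\ell\le3k$. Theorem \ref{thm-counter} gives a smooth counterexample whenever $4\ell>3k$. In particular, unique continuation for $E_k$ withstands all lower order terms in the energy exactly when $k\le4$.

The analytic tools have a long history. The exponent $3k/2$ for perturbations of $\Delta^k$ is due to Protter \cite{Protter}, and strong forms of his theorem, obtained by iterating Carleman estimates, are in \cite{CK,LNW}. Proposition \ref{prop-sucp} is a variant of these that allows certain terms of order up to $2k-1$. Proposition \ref{prop-thin} adapts to our systems the methods of \cite{Baer,HHHN,HHL}. Its codimension one part is known for any smooth function of finite vanishing order \cite{Baer}, so for $k$-harmonic maps the bound on $Z_0$ already follows from \cite{BMOR2} and \cite{Baer}. The counterexample uses the gluing method of Pli\'s, Cohen and H\"ormander \cite{Plis,Hor}.

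Throughout, manifolds are connected and without boundary, $m\ge2$, and all objects are smooth; we make no claim about weak solutions. Variations have compact support. We write $\nabla$ for all induced connections, and our signs are $\Delta=d^\ast d$ and $\bar\Delta=\nabla^\ast\nabla$. The letters $\mu,\nu$ are multi-indices, $\partial^jv$ is the array of partial derivatives of order $j$, and $C$ is a constant that may change from line to line.

\section{Proof of the main results}

Our starting point is the following Carleman estimate of Aronszajn type. It is \cite[Theorem 2.1]{Bakri} with zero potential and $\varepsilon=1/2$. It is stated there on compact manifolds, which is no restriction because it concerns only a small ball.

\begin{Theorem}\label{thm-carleman}
Let $p\in M$, $r=\operatorname{dist}(p,\cdot)$ and $\Phi=-\log r+r^{1/2}$. There are $R_0\in(0,1)$ and $C,\lambda_0>0$ such that, for $\lambda\ge\lambda_0$ and $v\in C_0^\infty(B_{R_0}(p)\setminus\{p\})$,
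\[
\lambda^{3/2}\|r^{1/4}e^{\lambda\Phi}v\|_{L^2}+\lambda^{1/2}\|r^{5/4}e^{\lambda\Phi}\nabla v\|_{L^2}\le C\|r^2e^{\lambda\Phi}\Delta v\|_{L^2}.
\]
\end{Theorem}

Work in a chart of $M$, and let $\Delta$ act componentwise on vector-valued functions. An operator is \emph{$k$-admissible} if it has the form
\begin{equation}\label{admissible}
\cL=B\Delta^k+\sum_{(\mu,b)\in I_k}a_{\mu b}\,\partial^\mu\Delta^b,\qquad I_k=\{(\mu,b):\ 0\le b<k,\ 2|\mu|+3b\le3k\},
\end{equation}
with smooth square matrices $B,a_{\mu b}$ and $B$ invertible. The terms in the sum have order $|\mu|+2b\le(3k+b)/2<2k$, so the principal symbol of $\cL$ is $|\xi|^{2k}B$.

\begin{Prop}\label{prop-sucp}
Let $\cL$ be $k$-admissible and $\cL w=0$. If $w$ vanishes to infinite order at $p$, then $w=0$ near $p$.
\end{Prop}

\begin{proof}
We may assume $B=\mathrm{Id}$ and that $B_{R_0}(p)$ is relatively compact in the chart. For $v\in C_0^\infty(B_{R_0}(p)\setminus\{p\})$ put
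\[
\|v\|_s=\|r^se^{\lambda\Phi}v\|_{L^2},\qquad N_{a,s}(v)=\sum_{j=0}^a\lambda^{-j}\|\partial^jv\|_{s+j}.
\]
We claim that for every integer $a\ge0$, every $s\in\R$ and all large $\lambda$,
\begin{equation}\label{step}
\lambda^{3/2}N_{a+2,s+1/4}(v)\le C\,N_{a,s+2}(\Delta v),
\end{equation}
with $C$ independent of $\lambda$ and $v$.

Since $r^se^{\lambda\Phi}=e^{s\sqrt r}e^{(\lambda-s)\Phi}$, Theorem \ref{thm-carleman} with $\lambda-s$ in place of $\lambda$ gives
\[
\lambda^{3/2}N_{1,s+1/4}(v)\le C\|\Delta v\|_{s+2}.
\]
The weight $\omega=r^{s+9/4}e^{\lambda\Phi}$ satisfies $|\partial^j\omega|\le C(\lambda/r)^j\omega$ for $j=1,2$. Applying the elliptic estimate $\|\partial^2f\|_{L^2}\le C(\|\Delta f\|_{L^2}+\|f\|_{L^2})$ to $f=\omega v$, we get
\[
\|\partial^2v\|_{s+9/4}\le C\big(\|\Delta v\|_{s+2}+\lambda^2N_{1,s+1/4}(v)\big)\le C\lambda^{1/2}\|\Delta v\|_{s+2}.
\]
This proves \eqref{step} for $a=0$. For $a\ge1$, apply that case to $\partial^\mu v$ with $|\mu|=a$ and with $s+a$ in place of $s$. As $[\Delta,\partial^\mu]$ has order at most $a+1$ and $r<1$,
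\begin{align*}
\lambda^{3/2-(a+2)}\|\partial^{a+2}v\|_{s+a+9/4}
&\le C\lambda^{-a}\Big(\|\partial^a\Delta v\|_{s+a+2}+\sum_{j\le a+1}\|\partial^jv\|_{s+a+2}\Big)\\
&\le CN_{a,s+2}(\Delta v)+C\lambda N_{a+1,s+1/4}(v).
\end{align*}
Now \eqref{step} follows by induction on $a$.

Let $(\mu,b)\in I_k$ and $c=k-b\ge1$. Using \eqref{step} $c$ times gives
\[
\lambda^{3c/2}N_{2c,-7c/4}(\Delta^bv)\le C\|\Delta^kv\|_0 .
\]
We have $|\mu|\le3c/2$, and hence $|\mu|-7c/4\le-1/4$. Therefore $\|\partial^\mu\Delta^bv\|_{-1/4}\le C\|\Delta^kv\|_0$. If $v$ is supported in $B_R(p)$, this yields
\[
\sum_{I_k}\|\partial^\mu\Delta^bv\|_0\le CR^{1/4}\|\Delta^kv\|_0 .
\]
Fix $R$ so small that the lower order terms of $\cL$ can be absorbed. Then $\|v\|_0\le C\|\cL v\|_0$ for all large $\lambda$.

By cutting off near $p$, this inequality extends to $v\in C_0^\infty(B_R(p))$ vanishing to infinite order at $p$. Take $v=\chi w$, where $\chi\in C_0^\infty(B_R(p))$ equals $1$ on $B_{R/2}(p)$. Since $\Phi$ is a decreasing function of $r$,
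\[
\|w\|_{L^2(B_{R/4}(p))}\le Ce^{\lambda(\Phi(R/2)-\Phi(R/4))}\longrightarrow0\qquad(\lambda\to\infty).\qedhere
\]
\end{proof}

For the next proof we need Malgrange's preparation theorem in the following form \cite[Chapter IV, \S3]{GG}. Let $A$ be a finitely generated module over the ring of smooth germs at $0$ in the variables $(x',x'')$. If $A/(x'')A$ has finite dimension over $\R$, then $A$ is finitely generated over the ring of smooth germs in $x''$.

\begin{Prop}\label{prop-thin}
Let $\cL$ be $k$-admissible and $\cL w=0$, and suppose that $w$ vanishes to infinite order at no point. Then $S_1=\{w=0\}$ is $1$-thin, and $S_2=\{\partial^\mu w=0\text{ for all }|\mu|\le2k-1\}$ is $2$-thin.
\end{Prop}

\begin{proof}
Let $c\in\{1,2\}$ and $p\in S_c$. Make an affine change of coordinates so that $p=0$ and $g_{ij}(0)=\delta_{ij}$. Let $d$ be the vanishing order of $w$ at $0$. Choose a component $w^1$ whose Taylor polynomial $H$ of degree $d$ is not zero. If $c=2$, then $d\ge2k$, and the terms of degree $d-2k$ in $\cL w=0$ give $\Delta_0^kH=0$, where $\Delta_0$ is the Euclidean Laplacian.

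\emph{Step 1: covering by submanifolds.} The derivatives of $w^1$ of order $d-1$ vanish at $0$, and their differentials there span a space of dimension at least $c$. For $c=1$ this is clear. For $c=2$ the alternative is that $H$ is a multiple of the $d$-th power of a real linear form, which contradicts $\Delta_0^kH=0$. So every point of $S_c$ lies in a set
\[
\{f_1=\dots=f_c=0,\ df_1\wedge\dots\wedge df_c\ne0\},
\]
where the $f_i$ are partial derivatives of components of $w$ in the original chart. These sets are countably many submanifolds of codimension $c$.

\emph{Step 2: the complex zeros of $H$.} Let $J=\{0\}$ if $c=1$, and $J=\{\mu:|\mu|\le2k-1\}$ if $c=2$. We claim that the cone
\[
X=\{\zeta\in\C^m:\partial^\mu H(\zeta)=0\text{ for all }\mu\in J\}
\]
has codimension at least $c$. Only $c=2$ needs proof, and we use an argument of Brelot--Choquet type (see \cite{Render}).

If the claim fails, an irreducible homogeneous polynomial $\Theta$ divides all $\partial^\mu H$ with $\mu\in J$. Then $\Theta^{2k}$ divides $H$. As $H$ is real, $H=(\Theta\bar\Theta)^kH_1$ with $H_1\neq0$ real and homogeneous of degree at most $d-2k$. By Almansi's expansion, the restriction of $H$ to the unit sphere is a sum of spherical harmonics of degrees at least $d-2k+2$. Hence
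\[
0=\int_{\mathbb S^{m-1}}HH_1=\int_{\mathbb S^{m-1}}|\Theta|^{2k}H_1^2>0,
\]
a contradiction.

Call a real $c$-plane through $0$ \emph{good} if its complexification meets $X$ only at $0$. By the claim this is a nonempty Zariski open condition, so good planes are dense in the real Grassmannian.

\emph{Step 3: slices.} Let $\Pi=\{x''=0\}$ be good, in orthonormal coordinates $(x',x'')$ with $x'=(x^1,\dots,x^c)$. By the Nullstellensatz there is $K$ such that $(x^1)^K,\dots,(x^c)^K$ lie in the ideal generated by the restrictions $\partial^\mu H|_\Pi$, $\mu\in J$. The coefficients can be taken real and homogeneous. Forming the same combinations of the $\partial^\mu w^1$, we obtain smooth functions $f_1,\dots,f_c$ that vanish on $S_c$ and satisfy
\[
f_i(x',0)=(x^i)^K+O(|x'|^{K+1}).
\]
By Nakayama's lemma, the germs $f_i(x',0)$ generate an ideal that contains all monomials in $x'$ of degree $cK$. Thus Malgrange's theorem applies to the ring $A$ of smooth germs modulo $(f_1,\dots,f_c)$. By the Cayley--Hamilton theorem, each $x^i$ with $i\le c$ satisfies in $A$ a monic equation whose coefficients are smooth germs in $x''$. So there are a neighbourhood of $0$ and a number $n_\Pi$ such that, in this neighbourhood, $S_c$ meets each plane parallel to $\Pi$ in at most $n_\Pi$ points.

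\emph{Step 4: measure.} By density and compactness, there are finitely many good planes $\Pi_i$ and $\delta>0$ with the following property: on each $(m-c)$-plane, one of the orthogonal projections $\pi_i\colon\R^m\to\Pi_i^\perp$ has Jacobian at least $\delta$. Let $U$ be a small ball about $0$. By Step 1, $S_c\cap U$ is a countable disjoint union of Borel subsets of $(m-c)$-dimensional submanifolds. The area formula and Step 3 give
\[
\delta\,\cH^{m-c}(S_c\cap U)\le\sum_in_{\Pi_i}\cH^{m-c}(\pi_iU)<\infty .\qedhere
\]
\end{proof}

We now show that geometric problems lead to admissible operators. Let $\cD_s$ be the space of operators
\[
\sum_{|\mu|+b\le s}a_{\mu b}\,\partial^\mu\Delta^b
\]
with smooth matrix coefficients. Leibniz's rule gives $\partial_i\cD_s\subset\cD_{s+1}$. It also gives $\Delta\cD_s\subset\cD_{s+1}$, because $[\Delta,a]$ has order at most $1$ for a smooth matrix $a$, and $[\Delta,\partial^\mu]$ has order at most $|\mu|+1$. Hence
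\begin{equation}\label{filtration}
\cD_s\cD_{s'}\subset\cD_{s+s'}.
\end{equation}
If $|\mu|+b\le k$ and $b<k$, then $(\mu,b)\in I_k$. So an operator in $\cD_k$ is $k$-admissible as soon as its coefficient of $\Delta^k$ is invertible.

Consider the following factors and their \emph{weights}:
\begin{enumerate}
\item[(a)] $\nabla^jd\varphi$, of weight $j+1$;
\item[(b)] $\nabla^jR^M$, where $R^M$ is the curvature tensor of $M$, of weight $j+2$;
\item[(c)] any fixed tensor field on $M$ of rank $j\ge0$, of weight $j$;
\item[(d)] $T\circ\varphi$, for any fixed tensor field $T$ on $N$, of weight $0$.
\end{enumerate}
A \emph{natural expression of weight at most $W$} is a finite linear combination of contractions, by $g$ and $h$, of products of such factors. We require that all $M$-indices are contracted and that the weights in each product add up to at most $W$. If each product contains in addition exactly one factor $\nabla^jV$, where $V$ is a section of $\varphi^{-1}TN$, we call the expression \emph{linear in $V$}. This factor counts with weight $j$.

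The chain rule $\nabla(T\circ\varphi)=(\nabla_{d\varphi(\cdot)}T)\circ\varphi$ shows that differentiating a product raises its weight by one. If $S$ is a tensor on $M$ with values in $\varphi^{-1}TN$, the Ricci identity reads
\begin{equation}\label{ricci}
[\nabla_i,\nabla_j]S=R^M\ast S+R^N\ast d\varphi\ast d\varphi\ast S,
\end{equation}
where $\ast$ denotes a sum of contractions. Along a variation $\varphi_t$ with $V=\partial_t\varphi_t$ we have
\begin{equation}\label{variation}
\nabla_td\varphi_t=\nabla V,\qquad
\nabla_t\nabla S=\nabla\nabla_tS+R^N(V,d\varphi_t(\cdot))S,\qquad
\nabla_t(T\circ\varphi_t)=\nabla_VT .
\end{equation}
These identities preserve weights, and so does integration by parts.

Now let $L$ be a \emph{natural Lagrangian}, that is, a scalar natural expression, of weight at most $2k$. Define its Euler--Lagrange operator $\cE$ by
\[
\frac d{dt}\int_ML(\varphi_t)\dv=\int_M\langle\cE(\varphi_t),V\rangle\dv .
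\]
By the preceding remarks, $\cE(\varphi)$ is natural of weight at most $2k$. Its linearization $\nabla_t\cE(\varphi_t)$ is natural of weight at most $2k$ and linear in $V$.

\begin{Lem}\label{lem-count}
Let $\Lambda V$ be a natural expression of weight at most $2k$, linear in $V$, with values in $\varphi^{-1}TN$. Then, in local coordinates, $\Lambda\in\cD_k$. The coefficients depend smoothly on any parameter on which $\varphi$ depends smoothly. The coefficient of $\Delta^k$ has the form $B(x,\varphi(x))$, with $B$ independent of $\varphi$.
\end{Lem}

\begin{proof}
Take one term, containing $\nabla^jV$, and argue by induction on $j$. The cases $j\le1$ are clear. By \eqref{ricci}, a permutation of the $j$ derivative indices changes the term by natural terms of weight at most $2k$ with fewer derivatives on $V$. These lie in $\cD_k$ by induction. So we are free to permute or symmetrize these indices.

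Suppose that $2b$ of them are contracted among themselves, and that the other $f=j-2b$ are contracted with the remaining factors. If a factor $\nabla^iR^M$ receives more than $i+2$ of these $f$ indices, then at least three enter the four slots of $R^M$. Two of them then fill an antisymmetric pair, and the symmetrized term is zero.

Otherwise no factor receives more indices than its weight. The remaining factors have total weight at most $2k-j$. Thus $f\le2k-f-2b$, that is,
\[
f+b\le k .
\]
After a permutation, the term is the contraction of a smooth tensor with $\nabla^f\bar\Delta^bV$. In coordinates $\bar\Delta$ is $\Delta$ plus a first order operator, so $\bar\Delta\in\cD_1$. The components of $\nabla^f$ lie in $\cD_f$. By \eqref{filtration} the term lies in $\cD_k$.

Smooth dependence on parameters is preserved at each step. Finally, only terms with $j=2k$ contribute to the coefficient of $\Delta^k$, and in them all other factors have weight zero.
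\end{proof}

\begin{Lem}\label{lem-difference}
Let $L$ be a natural Lagrangian of weight at most $2k$, and let $B$ be given by Lemma \ref{lem-count} for the linearization of $\cE$. Let $\varphi,\tilde\varphi$ be any two maps with $\varphi(p)=\tilde\varphi(p)$. In local coordinates near $p$, put $w=\varphi-\tilde\varphi$ and $\varphi_t=\tilde\varphi+tw$. Then
\[
\cE(\varphi)-\cE(\tilde\varphi)=\cL w
\]
for some $\cL\in\cD_k$ whose coefficient of $\Delta^k$ is $\int_0^1B(x,\varphi_t(x))\,dt$.
\end{Lem}

\begin{proof}
In terms of the Christoffel symbols of $N$,
\[
\partial_t\cE^\alpha(\varphi_t)=(\nabla_t\cE(\varphi_t))^\alpha-\Gamma^\alpha_{\beta\gamma}(\varphi_t)\,w^\beta\cE^\gamma(\varphi_t).
\]
By Lemma \ref{lem-count}, the right hand side is $\cL_tw$ with $\cL_t\in\cD_k$ smooth in $t$. Take $\cL=\int_0^1\cL_t\,dt$.
\end{proof}

Let us check that these lemmas apply to \eqref{Ek} and \eqref{ESk}. Put $D=d+d^\ast$. Each of $d$ and $d^\ast$ is $\nabla$ followed by an antisymmetrization or a trace. So the densities of $E_k$ and $E_k^{ES}$ are constant linear combinations of complete $g$-contractions of the tensor
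\begin{equation}\label{density}
h\big(\nabla^{k-1}d\varphi,\nabla^{k-1}d\varphi\big).
\end{equation}
In particular they are natural of weight $2k$.

By \eqref{variation}, the linearization of $D^k\varphi$ is $D^kV$ up to terms of lower order. The symbol of $D$ multiplies lengths by $|\xi|$. Hence the linearization of the Euler--Lagrange operator of $E_k^{ES}$ has principal symbol $|\xi|^{2k}\mathrm{Id}$. The same holds for $E_k$, with $\bar\Delta^s$ or $\nabla\bar\Delta^s$ in place of $D^k$. Thus $B=\mathrm{Id}$ for both families.

\begin{proof}[Proof of Theorem \ref{thm-harmonic}]
We have $d(d\varphi)=0$ and $d^\ast d\varphi=-\tau(\varphi)$, so $D^k\varphi=-D^{k-2}\tau(\varphi)$. Each of our functionals therefore equals $\frac12\int_M|A_\varphi\tau(\varphi)|^2\dv$, where $A_\varphi$ is one of the operators $D^{k-2}$, $\bar\Delta^{s-1}$, $\nabla\bar\Delta^{s-1}$. In every case $A_\varphi$ comes from $\nabla^{k-2}$ by permutations and traces.

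Define a linear differential operator $\Lambda$ on sections $\sigma$ of $\varphi^{-1}TN$ by requiring, for all compactly supported variations of $\varphi$,
\[
\int_M\langle\Lambda\sigma,V\rangle\dv=\int_M\Big\langle A_\varphi\sigma,\ \nabla_t\big(A_{\varphi_t}\tau(\varphi_t)\big)\big|_{t=0}\Big\rangle\dv .
\]
The map $\varphi$ is critical exactly when $\Lambda\tau(\varphi)=0$.

The integrand on the right has weight $(k-2)+k$. Integrating by parts, we see that $\Lambda\sigma$ is natural of weight at most $2(k-1)$ and linear in $\sigma$. Its principal part is $-\bar\Delta A_\varphi^\ast A_\varphi$, with symbol $-|\xi|^{2k-2}\mathrm{Id}$. By Lemma \ref{lem-count}, $\Lambda$ is $(k-1)$-admissible in local coordinates.

The set where $\tau(\varphi)$ vanishes to infinite order is closed, and it is open by Proposition \ref{prop-sucp}. It is not all of $M$, so it is empty. Proposition \ref{prop-thin} gives the remaining assertions.
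\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Near any point of $Z_0$, Lemma \ref{lem-difference} gives $\cL(\varphi-\tilde\varphi)=0$ with $\cL$ $k$-admissible. By Proposition \ref{prop-sucp}, the closed set $Z_\infty$ is open. Since $\varphi\ne\tilde\varphi$, it is empty. The sets $Z_0$ and $Z_{2k-1}$ are closed, and near each point of $Z_0$ they are the sets $S_1$ and $S_2$ of Proposition \ref{prop-thin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-geodesic}]
We first show that $\cE(\psi)$, computed in $N$, is tangent to $\Sigma$ for \emph{every} map $\psi$ from an open subset of $M$ into $\Sigma$.

Since $\Sigma$ is totally geodesic, the splitting of $\psi^{-1}TN$ into tangent and normal parts is parallel. So each $\nabla^jd\psi$ takes tangent values. If $X,Y,Y'$ are tangent and $V$ is normal, then $R^N(Y,Y')X$ is tangent, and
\[
\langle R^N(V,X)Y,Y'\rangle=-\langle R^N(Y,Y')X,V\rangle=0 .
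\]
Thus $R^N(V,X)Y$ is normal. Let $\psi_t$ be a variation of $\psi$ whose variation field $V$ at $t=0$ is normal. By \eqref{variation} and induction on $j$, the tensor $\nabla_t\nabla^jd\psi_t|_{t=0}$ takes normal values. So the derivative of \eqref{density} at $t=0$ vanishes pointwise. Hence $\int\langle\cE(\psi),V\rangle\dv=0$ for all compactly supported normal $V$, as required.

Now let $\varphi(p)\in\Sigma$. Choose coordinates $(y',y'')$ near $\varphi(p)$ in which $\Sigma=\{y''=0\}$. Write $\varphi=(\varphi',\varphi'')$ and put $\psi=(\varphi',0)$. Lemma \ref{lem-difference} gives
\[
-\cE(\psi)=\cL(0,\varphi''),
\]
where $\cL\in\cD_k$ has leading term $\Delta^k$. The $y''$-components of the left hand side vanish. So $\cL''\varphi''=0$, where $\cL''$ is the lower right block of $\cL$, and $\cL''$ is $k$-admissible.

The set where $\operatorname{dist}(\varphi,\Sigma)$ vanishes to infinite order is locally the set where $\varphi''$ does. It is closed because $\Sigma$ is closed, and it is open by Proposition \ref{prop-sucp}. Since $\varphi(M)\not\subset\Sigma$, it is empty. Proposition \ref{prop-thin} completes the proof.
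\end{proof}

\begin{Bem}
By Theorem \ref{thm-main}, a $k$-harmonic or ES-$k$-harmonic map is determined by its values on any set of positive volume. It is also determined by its $(2k-1)$-jets on any set of Hausdorff dimension greater than $m-2$. In particular, the Cauchy problem on an arbitrarily small piece of hypersurface has at most one solution.
\end{Bem}

\section{Unique continuation theorems for general energies}\label{sec-general}

A natural Lagrangian $L$ of weight at most $2k$ is called \emph{nondegenerate} if the linearization of its Euler--Lagrange operator is elliptic of order $2k$ along every map. Equivalently, the matrix $B(x,y)$ in Lemma \ref{lem-difference} is always invertible. Examples are:
\begin{itemize}
\item the densities of $E_k$ and $E_k^{ES}$;
\item the intrinsic polyharmonic density $|\nabla^{k-1}d\varphi|^2$;
\item the extrinsic density $|\nabla^k(\iota\circ\varphi)|^2$, where $\iota$ is an isometric immersion of $N$ into a Euclidean space.
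\end{itemize}
One may multiply any of these by a positive function on $M$. One may also add natural terms of weight less than $2k$, or terms of weight $2k$ containing the curvature of $M$, such as those in the Paneitz energy.

We write $J^\ell(M,N)$ for the bundle of $\ell$-jets of maps from $M$ to $N$.

\begin{Theorem}\label{thm-general}
Let $L$ be a nondegenerate natural Lagrangian of weight at most $2k$, and let $F$ be any smooth function on $J^\ell(M,N)$, where $4\ell\le3k$. If $\varphi\ne\tilde\varphi$ are critical points of
\[
\int_M\big(L(\varphi)+F(j^\ell\varphi)\big)\dv,
\]
then $Z_\infty=\emptyset$, the set $Z_0$ is $1$-thin, and the set $Z_{2k-1}$ is $2$-thin.
\end{Theorem}

\begin{proof}
Work near $p\in Z_0$ and put $w=\varphi-\tilde\varphi$. By Lemma \ref{lem-difference}, the contribution of $L$ to the difference of the two equations is $\cL w$ with $\cL\in\cD_k$. The coefficient of $\Delta^k$ equals $B(p,\varphi(p))$ at $p$, so it is invertible near $p$.

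The Euler--Lagrange expression of $F$ is a smooth function of the $2\ell$-jet. Integrating its derivative along $\tilde\varphi+tw$, we find that $F$ contributes $\sum_{|\mu|\le2\ell}a_\mu\partial^\mu w$ with smooth $a_\mu$. Here $2|\mu|\le4\ell\le3k$, so $(\mu,0)\in I_k$. Thus $w$ is annihilated by a $k$-admissible operator, and we conclude as in the proof of Theorem \ref{thm-main}.
\end{proof}

The bound on $\ell$ cannot be relaxed for any $k$, even for flat metrics and quadratic $F$.

\begin{Theorem}\label{thm-counter}
Let $\ell\le k-1$ and $4\ell>3k$. For every $m\ge2$ there is a smooth function $F$ on $J^\ell(\R^m,\R^{64k})$, quadratic in the map and its derivatives, with the following property. The functional
\[
E_k(v)+\int_{\R^m}F(j^\ell v)\dv
\]
has a smooth critical point $u\not\equiv0$ that vanishes on a half-space. The zero map is also a critical point.
\end{Theorem}

\begin{proof}
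It suffices to treat $m=2$, and then to let $u$ and $F$ be independent of the other variables. Use coordinates $(t,x)$ on $\R^2$ and put
\[
z=t+ix,\qquad \bar\partial=\partial_t+i\partial_x,\qquad X=-i\partial_x .
\]
Then $\bar\partial^\ast\bar\partial=\Delta$. On functions $e^{\lambda z}f(t)$, the operator $\bar\partial$ differentiates $f$, and $X$ multiplies by $\lambda$. Set
\[
q=2\ell-k,\qquad \eta=\frac1{4k},\qquad \sigma=\frac{4q-1}{4k}.
\]
The hypotheses give $2q\ge k+1$ and $3\le q\le k-2$. In particular,
\begin{equation}\label{sigma}
\sigma\ge\tfrac12+\eta .
\end{equation}

\emph{Step 1: a system with sharply localized solutions.} The function
\[
G(s)=\int_\R e^{is\xi-\xi^{4k}/(4k)}\,d\xi
\]
is a Schwartz function with $G(0)>0$. Integration by parts gives $G^{(4k-1)}(s)=sG(s)$. For $\lambda\ge1$ put $\theta=\lambda^{-1/(8k)}$ and
\[
f_\lambda=e^{\lambda z}G\big(\lambda^\sigma(t-\theta)\big),\qquad\text{so that}\qquad
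\bar\partial^{4k-1}f_\lambda=\lambda^{4q-1}(t-\theta)f_\lambda .
\]
Define $U_\lambda\colon\R^2\to\C^{32k}=\R^{64k}$ by its components
\[
U_\lambda^{a,b}=\theta^a\lambda^{-qb}\,\bar\partial^{kb}f_\lambda,\qquad 0\le a\le8k-1,\quad0\le b\le3 .
\]
Since $\theta^{8k}=\lambda^{-1}$, these satisfy
\begin{align*}
\bar\partial^kU_\lambda^{a,b}&=X^qU_\lambda^{a,b+1}&&(b\le2),\\
\bar\partial^kU_\lambda^{a,3}&=\bar\partial\big(tX^{q-1}U_\lambda^{a,0}-X^{q-1}U_\lambda^{a+1,0}\big)&&(a\le8k-2),\\
\bar\partial^kU_\lambda^{8k-1,3}&=\bar\partial\big(tX^{q-1}U_\lambda^{8k-1,0}-X^{q-2}U_\lambda^{0,0}\big).
\end{align*}
In short, $\bar\partial^kU_\lambda=Q_0U_\lambda$, where $Q_0$ is an operator of order $q$ with polynomial coefficients that does not depend on $\lambda$.

\emph{Step 2: gluing.} Choose $\kappa>0$ with $|G|\ge G(0)/2$ on $[-\kappa,\kappa]$. For $j\ge j_0$, with $j_0$ large, put
\[
\lambda_j=j^2,\qquad t_j=\lambda_j^{-1/(8k)}=j^{-\eta},\qquad\delta_j=\kappa\lambda_j^{-\sigma},\qquad K_j=[t_j-\delta_j,t_j+\delta_j].
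\]
The gap $t_j-t_{j+1}$ is comparable to $j^{-1-\eta}$. By \eqref{sigma},
\begin{equation}\label{separation}
\lambda_j^\sigma(t_j-t_{j+1})\ge C^{-1}j^\eta .
\end{equation}
In particular the intervals $K_j$ are disjoint.

Let $A_j(t)=c_je^{\lambda_jt}$, where $c_{j_0}=1$ and $c_{j+1}>0$ is determined by $A_{j+1}(t_j)=A_j(t_j)$. Then $A_{j+1}/A_j=e^{(2j+1)(t-t_j)}$, so
\begin{equation}\label{comparable}
C^{-1}\le A_{j+1}/A_j\le C\qquad\text{on }[t_{j+2},t_{j-1}].
\end{equation}
Also $A_{j+1}(t_{j+1})\le A_j(t_j)\exp(-C^{-1}j^{1-\eta})$. Multiplying these inequalities, and noting that $A_j/A_j(t_j)\le\exp(Cj^{1-\eta})$ on $[t_{j+2},t_{j-2}]$, we get
\begin{equation}\label{decay}
A_j\le C\exp(-C^{-1}j^{2-\eta})\qquad\text{on }[t_{j+2},t_{j-2}].
\end{equation}

Fix a smooth function $\rho$ that equals $0$ on $(-\infty,-\frac12]$ and $1$ on $[\frac12,\infty)$. Put $\rho_j(t)=\rho((t-t_j)/\delta_j)$. Define $\chi_{j_0}=\rho_{j_0+1}$, and $\chi_j=\rho_{j+1}(1-\rho_{j-1})$ for $j>j_0$. Set
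\[
u=\sum_{j\ge j_0}u_j,\qquad u_j=c_j\chi_jU_{\lambda_j}.
\]
The sum is locally finite in $\{t>0\}$. By \eqref{decay}, every derivative of $u_j$ is $O(j^{-\infty})$, meaning that it tends to zero uniformly and faster than any power of $1/j$. So $u$ is smooth on $\R^2$ and vanishes for $t\le0$.

By Step 1, the error $e=(\bar\partial^k-Q_0)u$ is nonzero only where some $\chi_j'$ is nonzero, that is, where $t$ lies in the middle half of some $K_j$. For $t\in K_j$ we have $\chi_j=1$, and therefore
\[
u=c_jU_{\lambda_j}+u_{j-1}+u_{j+1},\qquad e=(\bar\partial^k-Q_0)(u_{j-1}+u_{j+1}),
\]
where $u_{j_0-1}=0$. By \eqref{separation}, the argument of $G$ in $u_{j\pm1}$ has modulus at least $C^{-1}j^\eta$ there. Since $G$ is a Schwartz function, \eqref{comparable} shows that
\[
\frac{u_{j\pm1}}{c_je^{\lambda_jz}}\qquad\text{and}\qquad\frac{e}{c_je^{\lambda_jz}}
\]
are $O(j^{-\infty})$ on $K_j\times\R$, together with all their derivatives. On the same set,
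\[
\frac{u^{0,0}}{c_je^{\lambda_jz}}=G\big(\lambda_j^\sigma(t-t_j)\big)+O(j^{-\infty}).
\]
For $j_0$ large this has modulus at least $G(0)/4$, and each of its derivatives grows at most polynomially in $j$. In particular $u\not\equiv0$.

Define $Y=e/u^{0,0}$ on the strips $K_j\times\R$, and $Y=0$ elsewhere. Every derivative of $Y$ is $O(j^{-\infty})$ on $K_j\times\R$, so $Y$ is smooth on $\R^2$. With $Qv=Q_0v+v^{0,0}Y$ we obtain
\[
(\bar\partial^k-Q)u=0,
\]
where $Q$ has order $q$ and smooth coefficients.

\emph{Step 3: the Lagrangian.} We have
\[
(\bar\partial^k-Q)^\ast(\bar\partial^k-Q)=\Delta^k+T,
\]
where $T$ is formally self-adjoint of order at most $k+q=2\ell$. Like any operator of that order, $T$ can be written as
\[
T=\sum_{|\mu|,|\nu|\le\ell}(-1)^{|\mu|}\partial^\mu\circ T_{\mu\nu}\,\partial^\nu
\]
with smooth matrices $T_{\mu\nu}$. Put $F(j^\ell v)=\frac12\operatorname{Re}\sum\langle T_{\mu\nu}\partial^\nu v,\partial^\mu v\rangle$. Its Euler--Lagrange operator is $\frac12(T+T^\ast)=T$, while that of $E_k$ is $\Delta^k$. Both $u$ and $0$ solve $(\Delta^k+T)v=0$.
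\end{proof}

For flat targets $E_k^{ES}=E_k$, so Theorems \ref{thm-general} and \ref{thm-counter} combine as follows.

\begin{Cor}
Let $0\le\ell\le k-1$, and let $E$ be $E_k$ or $E_k^{ES}$. Statement {\rm(ii)} holds for the critical points of $E+\int_MF(j^\ell\varphi)\dv$, for all $M$, $N$ and all smooth $F$, if and only if $4\ell\le3k$. For $\ell=k-1$ this means $k\le4$.
\end{Cor}

\begin{Bem}
Our counterexample is a system. We do not claim that the threshold is the same for real-valued maps. For instance, Watanabe \cite{Wat} proved unique continuation for scalar equations with principal part $\Delta^3$ and arbitrary lower order terms with Lipschitz coefficients, which goes beyond Protter's range.
\end{Bem}

\begin{thebibliography}{99}

\bibitem{Aro} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. (9) 36 (1957), 235--249.

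\bibitem{Bakri} L. Bakri, \emph{Quantitative uniqueness for Schr\"odinger operator}, Indiana Univ. Math. J. 61 (2012), 1565--1580; arXiv:1105.5247.

\bibitem{Baer} C. B\"ar, \emph{Zero sets of solutions to semilinear elliptic systems of first order}, Invent. Math. 138 (1999), 183--202.

\bibitem{BMOR1} V. Branding, S. Montaldo, C. Oniciuc and A. Ratto, \emph{Higher order energy functionals}, Adv. Math. 370 (2020), 107236.

\bibitem{BMOR2} V. Branding, S. Montaldo, C. Oniciuc and A. Ratto, \emph{Unique continuation properties for polyharmonic maps between Riemannian manifolds}, arXiv:2101.01066.

\bibitem{BO} V. Branding and C. Oniciuc, \emph{Unique continuation theorems for biharmonic maps}, Bull. Lond. Math. Soc. 51 (2019), 603--621.

\bibitem{CK} F. Colombini and H. Koch, \emph{Strong unique continuation for products of elliptic operators of second order}, Trans. Amer. Math. Soc. 362 (2010), 345--355.

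\bibitem{EL} J. Eells and L. Lemaire, \emph{Selected topics in harmonic maps}, CBMS Regional Conference Series in Mathematics 50, Amer. Math. Soc., 1983.

\bibitem{ES} J. Eells and J. H. Sampson, \emph{Variational theory in fibre bundles}, Proc. U.S.--Japan Seminar in Differential Geometry (Kyoto, 1965), 22--33.

\bibitem{GG} M. Golubitsky and V. Guillemin, \emph{Stable mappings and their singularities}, Graduate Texts in Mathematics 14, Springer, 1973.

\bibitem{HHL} Q. Han, R. Hardt and F. Lin, \emph{Singular sets of higher order elliptic equations}, Comm. Partial Differential Equations 28 (2003), 2045--2063.

\bibitem{HHHN} R. Hardt, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and N. Nadirashvili, \emph{Critical sets of solutions to elliptic equations}, J. Differential Geom. 51 (1999), 359--373.

\bibitem{Hor} L. H\"ormander, \emph{Non-uniqueness for the Cauchy problem}, Lecture Notes in Math. 459, Springer, 1975, 36--72.

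\bibitem{Kazdan} J. L. Kazdan, \emph{Unique continuation in geometry}, Comm. Pure Appl. Math. 41 (1988), 667--681.

\bibitem{LNW} C.-L. Lin, S. Nagayasu and J.-N. Wang, \emph{Quantitative uniqueness for the power of the Laplacian with singular coefficients}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 10 (2011), 513--531.

\bibitem{Maeta} S. Maeta, \emph{$k$-harmonic maps into a Riemannian manifold with constant sectional curvature}, Proc. Amer. Math. Soc. 140 (2012), 1835--1847.

\bibitem{MRS} S. Montaldo, A. Ratto and A. Sanna, \emph{Existence and stability of weak critical points of $r$-energy functionals}, arXiv:2605.03532.

\bibitem{Plis} A. Pli\'s, \emph{A smooth linear elliptic differential equation without any solution in a sphere}, Comm. Pure Appl. Math. 14 (1961), 599--617.

\bibitem{Protter} M. H. Protter, \emph{Unique continuation for elliptic equations}, Trans. Amer. Math. Soc. 95 (1960), 81--91.

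\bibitem{Render} H. Render, \emph{Real Bargmann spaces, Fischer decompositions, and sets of uniqueness for polyharmonic functions}, Duke Math. J. 142 (2008), 313--352.

\bibitem{Sampson} J. H. Sampson, \emph{Some properties and applications of harmonic mappings}, Ann. Sci. \'Ecole Norm. Sup. (4) 11 (1978), 211--228.

\bibitem{Wat} K. Watanabe, \emph{On the uniqueness of the Cauchy problem for certain elliptic equations with triple characteristics}, T\^ohoku Math. J. 23 (1971), 473--490.

\end{thebibliography}

\end{document}
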